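\documentclass[secnumarabic,onecolumn,aps,pra,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}

\begin{document}

\title{Multiple-qubit Rydberg Toffoli gate with logarithmic decay error via collective-echo scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an $n$-qubit Toffoli gate in Rydberg atoms whose spontaneous-emission error grows only logarithmically with $n$. The scheme uses three-level atoms with a common repulsive interaction $V$, fast single-atom pulses and $O(n)$ ancilla atoms. A collective echo reduces the gate to a much smaller one, and weak antiblockade pulses remove the remaining coherent error. For every input state the infidelity is $O(\Gamma V^{-1}\ln n)$, where $\Gamma$ is the Rydberg decay rate. Moreover, we prove a lower bound that holds for all pulses, geometries and numbers of ancillas. It fixes the optimal worst-case decay error of van der Waals arrays at order $n\Gamma/V$, and shows that the scheme is optimal up to a logarithm for every interaction range. All results are analytic and concern the scaling at large $n$.
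\end{abstract}

\maketitle

\section{Introduction}

Quantum computers promise large speedups in problems such as factoring and searching \cite{shor,grover}. These algorithms make frequent use of gates with many control qubits, so the error of such gates is an important measure of a platform. Neutral atoms are well suited to the task, because one atom in a Rydberg state can interact with many others at once \cite{jaksch}.

The existing multiple-qubit Rydberg gates fall mainly into two categories. The first relies on blockade. For the gate of Isenhower \textit{et al.} \cite{isenhower} the error grows at least linearly with the number of controls, even if all pairs interact equally. Later schemes use dark states \cite{khazali}, asymmetric blockade \cite{young}, adiabatic passage \cite{pelegri,delakouras} or numerical optimization for a few atoms \cite{jandura,locher}. The second category relies on Rydberg antiblockade (RAB) \cite{ates}. He \textit{et al.} \cite{he} combined many-body RAB with dressed-state pulses \cite{baksic} into an $n$-qubit Toffoli gate, with a simulated fidelity of $95.86\%$ for $n=3$. Its effective coupling is $n!\,\Omega^n/(2^n\Delta^{n-1})$ for Rabi frequency $\Omega$ and detuning $\Delta$. With equal interactions the resonance is at $\Delta\simeq(n-1)V/2$, where this coupling is at most $\Omega(\Omega/V)^{n-1}$. For $\Omega\ll V$ the gate therefore slows down exponentially with $n$.

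Stronger lasers cannot remove the decay error altogether, since $V$ is finite. With unrestricted single-atom control, maximally entangling two atoms has an error of at least $(1+\pi/2)\Gamma/V$ \cite{doultsinos}; see also Refs.~\cite{wesenberg,norrell}. These bounds do not say how the limit depends on $n$. The closest result on the constructive side is due to Yin \cite{yin}, who obtains the Toffoli gate from all-to-all Hamiltonians in time $n^{-1+\delta}$ for any $\delta>0$. This corresponds to a time $n^{\delta}$ summed over all qubits. However, his proof needs programmable couplings among more than two qubits. To our knowledge, no gate built from a finite Rydberg pair interaction has been shown to have a decay error growing more slowly than a power of $n$.

Here we show that the decay error can be logarithmic in $n$. As in Ref.~\cite{he} many atoms are excited together, but we use their collective energy shift instead of an $n$-photon resonance. A group of $m$ excited atoms acts on another group in a time of order $1/mV$, so the probability of a decay during this step does not grow with $m$. We show that $O(\ln n)$ such steps suffice. The scheme draws on amplification by an echo \cite{davis,yin}, on groups of growing size \cite{eldredge}, and on the reduction of a large OR to a smaller one \cite{hoyer}. We also prove that the long range of the interaction is necessary: in a van der Waals array the decay error must be linear in $n$.

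The paper is arranged in the following way. Section~\ref{two} gives the model, the main results and a two-qubit building block. Section~\ref{multi} constructs the multiple-qubit gate. Section~\ref{err} treats spontaneous emission and proves the lower bounds, and Sec.~\ref{concl} concludes. Three technical steps are proved in the appendices.

\section{Two-qubit case}
\label{two}

\subsection*{A. The physical model}

Each atom has two stable ground states $\ket0$, $\ket1$ and one Rydberg state $\ket r$. For two or more atoms the Hamiltonian is
\begin{equation}
H(t)=\sum_j h_j(t)+\sum_{i<j}V_{ij}\hat n_i\hat n_j,\qquad \hat n_j=\ket r_j\!\bra r .
\label{H}
\end{equation}
As in Refs.~\cite{wesenberg,doultsinos}, the single-atom terms $h_j(t)$ are arbitrary. There are $n\ge2$ data atoms, and the other atoms are ancillas that start in a product $\ket a$ of ground states. The target operation is
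\begin{equation}
G_n=1-2\ket{1\cdots1}\bra{1\cdots1},
\end{equation}
which two Hadamard gates turn into the Toffoli gate. An evolution $U$ has \textit{coherent error} at most $\varepsilon$ if $\|U\ket{\psi,a}-e^{i\chi}G_n\ket{\psi,a}\|\le\varepsilon$ for a fixed phase $\chi$ and all data states $\psi$. The \textit{exposure} is
\begin{equation}
T_r=\max_\psi\int\bra{\psi(t)}\hat N\ket{\psi(t)}dt,\qquad \hat N=\sum_j\hat n_j ,
\end{equation}
where the sum includes the ancillas. The \textit{decay error} is $\Gamma T_r$, the first-order probability of an emission for the worst input. We take the worst input because $G_n$ is exponentially close to the identity on average. The integral is a quadratic form in $\psi$, so $T_r$ also covers inputs entangled with other systems.

Our first result is the following. There is an absolute constant $C$ such that, if all $V_{ij}=V>0$, then for every $n\ge2$ and $\varepsilon>0$ a finite pulse sequence with $O(n)$ ancillas has coherent error at most $\varepsilon$ and
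\begin{equation}
T_r\le C\,\frac{\ln n}{V}.
\label{upper}
\end{equation}
The bound does not depend on $\varepsilon$. The second result holds for arbitrary $V_{ij}$. Let $\Lambda$ be the largest eigenvalue of the matrix $(|V_{ij}|)$ of all atoms, with zero diagonal. Every pulse sequence with coherent error at most $\varepsilon$ obeys
\begin{equation}
T_r\ge\left(1-2^{1-n}-2\varepsilon\right)\frac{n}{2\Lambda}.
\label{lower}
\end{equation}

In the constructions we set $V=1$. We say that an operation has \textit{cost} at most $c$ on a set of inputs if, for every $\varepsilon>0$, a finite pulse sequence realizes it on these inputs with error at most $\varepsilon$ and exposure at most $c+\varepsilon$. Single-atom unitaries have zero cost, being limits of short pulses. Costs add under composition. Indeed, the exposure of a fixed sequence is continuous in its input, so the accuracies can be chosen from the last operation to the first.

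\subsection*{B. Weakly controlled gates via antiblockade}

We first show that a two-qubit gate is cheap when its control is rarely occupied. Transfer $\ket1$ of the control atom to $\ket r$, drive the target atom with
\begin{equation}
h=\frac\Omega2\left(e^{i\vartheta}\ket r\bra1+\mathrm{H.c.}\right)-\ket r\bra r,\qquad \Omega=\frac1{\sqrt{4q^2-1}},
\end{equation}
and transfer the control back. Here $q$ is a positive integer, and the drive consists of two pulses of length $\pi/\Omega\le2\pi q$ with phases $\vartheta_1$ and $\vartheta_2$.

If the control is excited, the RAB condition holds and $\ket1$ of the target gains the factor $-e^{i(\vartheta_1-\vartheta_2)}$. Otherwise the generalized Rabi frequency is $\sqrt{1+\Omega^2}=2q\Omega$. Each pulse then makes $q$ full cycles, as in Ref.~\cite{shi}, and leaves a phase independent of $\vartheta$. Together with single-qubit gates this gives any controlled phase, and hence any controlled single-qubit unitary.

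The exposure is at most $8\pi q$ in the first branch. In the second branch the Rydberg population is at most $1/4q^2$, so the exposure is at most $\pi/q$. Suppose the control is in $\ket1$ with probability at most $p\le1$. Choosing $q=\lceil p^{-1/2}\rceil$ gives
\begin{equation}
\text{cost}\le\pi/q+8\pi qp\le17\pi\sqrt p .
\label{weak}
\end{equation}

Such a control qubit $c$ can also switch a CNOT from $x$ to $y$. Take a work qubit $w$ in $\ket0$. Apply a controlled Hadamard from $c$ to $w$, a controlled $Z$ from $w$ to $x$, and the controlled Hadamard again, which sets $w=cx$. Then apply a CNOT from $w$ to $y$ and reset $w$ with the same three gates. Between these gates $w$ is occupied only if $c$ is, so Eq.~(\ref{weak}) applies to all seven. Hence a circuit of $\ell$ CNOT and single-qubit gates, controlled by $c$, costs $O(\ell\sqrt p)$.

Now let $Q$ be a projector for which $1-2Q$ has such a circuit, possibly with clean work qubits. The controlled circuit applies $\sigma^z$ to $c$ if $Q=1$ and does nothing if $Q=0$. Rotating $c$ before and after it replaces $\sigma^z$ by $2\ket\mu\bra\mu-1$ for any chosen $\ket\mu$. For $|\alpha|\le\pi/4$ define $\beta\in[0,\pi/4]$ by $\tan^2\beta=\tan|\alpha|$, and put
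\begin{equation}
\begin{aligned}
\ket{v_0}&=\ket0, & \ket{v_1}&=\cos\beta\ket0+\sin\beta\ket1,\\
\ket{v_2}&=e^{i\alpha}\left(\cos\beta\ket0-i\,\mathrm{sgn}(\alpha)\sin\beta\ket1\right),\quad & \ket{v_3}&=e^{i\alpha}\ket0 .
\end{aligned}
\end{equation}
Successive overlaps are positive, so the reflection with $\ket\mu\propto\ket{v_{l-1}}+\ket{v_l}$ maps $\ket{v_{l-1}}$ to $\ket{v_l}$. Starting from $\ket0$, the three reflections return $c$ to $\ket0$, with the geometric phase $e^{i\alpha}$ if $Q=1$. All the vectors $v_l$ and $\mu$ are within $O(\sqrt{|\alpha|})$ of $\ket0$, so $p=O(|\alpha|)$ during each controlled circuit. Therefore, on all inputs,
\begin{equation}
e^{i\alpha Q}\ \text{ has cost }\ O\big(\ell\sqrt{|\alpha|}\big).
\label{small}
\end{equation}
This will let us correct a very small coherent error at almost no cost.

\section{Multiple qubits case via collective echo}
\label{multi}

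\subsection*{A. The effective Hamiltonians}

The elementary step, which we call a \textit{slice}, addresses some of the atoms. In each of them one qubit state, with projector $P_j$, is transferred to $\ket r$ and brought back after a time $\tau$. The result is $\exp(-i\tau\sum_{i<j}P_iP_j)$. We define the \textit{budget} of a slice as $\tau$ times the number of addressed atoms. The total budget $\mathcal B$ of a sequence of slices bounds its exposure for every input.

Let us cycle rapidly through slices so that atom $j$ is addressed for a fraction $u_j$ of the time, independently of the other atoms. Single-qubit gates between the slices cancel any single-atom terms. By the Lie product formula, the evolution converges to the one generated by
\begin{equation}
H_{\rm eff}=\frac12\Big(\sum_ju_jP_j\Big)^2+\text{arbitrary single-atom terms},
\label{Heff}
\end{equation}
with budget $\sum_ju_j$ per unit time. Sums of such Hamiltonians are obtained in the same way. Making the slices finer reduces the error and does not change the budget.

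A \textit{register} is a set of $m$ ancillas kept in the permutation-symmetric subspace. Its summed Pauli operators obey $X^2+Y^2+Z^2=m(m+2)$, an identity also used to reshape twisting interactions in Ref.~\cite{liu}. For two registers $A$ and $B$, take $u_j=1$ and projectors of the form $(1\pm\sigma^{x,y,z})/2$. Five Hamiltonians of the form (\ref{Heff}) then add up to
\begin{equation}
\tfrac18\left[(Z_A\pm Y_B)^2+X_A^2+Y_A^2+X_B^2+Z_B^2\right]=\pm\tfrac14Z_AY_B+\text{const}.
\end{equation}
Running each for a time $4|\gamma|$ gives, for either sign of $\gamma$,
\begin{equation}
e^{-i\gamma Z_AY_B},\qquad \mathcal B=12|\gamma|(m_A+m_B).
\label{AB}
\end{equation}

The data atoms enter only through the number of zeros, $K=\sum_{j=1}^n\ket0_j\!\bra0$, with eigenvalues $k=0,\dots,n$. Addressing their $\ket0$ states with fraction $u$ gives
\begin{equation}
\tfrac12\left(uK\pm\tfrac12Z_B\right)^2+\tfrac18\left(X_B^2+Y_B^2\right)=\pm\tfrac u2KZ_B+\tfrac{u^2}2K^2+\text{const}.
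\end{equation}
After a time $2|\gamma|/u$ we obtain
\begin{equation}
e^{-i\gamma KZ_B}\,e^{-iu|\gamma|K^2},\qquad \mathcal B=2|\gamma|\left(n+3m_B/u\right).
\label{KB}
\end{equation}
The data need not be in a symmetric state, so the quadratic phase must be removed separately.

\subsection*{B. The three-step process}

Let $n$ be large, and choose
\begin{equation}
R=\sqrt{\ln n},\qquad b=\lceil4R\rceil,\qquad \omega_0=2bR=O(\ln n).
\end{equation}
Let $L$ be the largest integer with $16^Lb^2\le n$. A \textit{chain} consists of registers $0,\dots,L$ of sizes $m_j=4^{L+j}b^2$, so that $n/16<m_L\le n$. All its atoms start in $(\ket0+\ket1)/\sqrt2$, and we write $\ket+$ for this product state. The registers $0,\dots,J$ with $J=\lfloor L/2\rfloor$ form the \textit{seed} of the chain. The seed has at most $\frac43 8^Lb^2=O(n^{3/4}b^{1/2})$ atoms.

With $z_j=Z_j/m_j$, the echo of strength $\kappa$ is
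\begin{equation}
E_\kappa=W^\dagger e^{-i\kappa Kz_L}W,\qquad W=W_L\cdots W_1,\qquad W_j=e^{iz_{j-1}Y_j}.
\label{echo}
\end{equation}
By Eq.~(\ref{AB}), each $W_j$ and each inverse has budget $60$. By Eq.~(\ref{KB}) with $u=1$, the middle factor has budget at most $38|\kappa|$ and comes with a phase $e^{-i|\kappa|K^2/m_L}$. These phases commute with all three steps below, and we collect them at the end.

The operation $W$ amplifies the quantum noise of the first registers, and $W^\dagger$ carries the kick from the data back to them. For $k=0$ the echo is the identity. For a suitable kick the seed becomes almost orthogonal to its initial state. Precisely, let $\Pi_0$ project the seed on its initial state. Appendix~\ref{appA} proves that, for large $n$ and $K=k$,
\begin{equation}
\left\|\Pi_0E_\kappa\ket+\right\|\le n^{-1/20}\qquad\text{if}\quad\omega_0\le\kappa k\le\omega_0n^{1/20}.
\label{test}
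\end{equation}

We use the twenty strengths $\kappa=\omega_0n^{-l/20}$, $l=0,\dots,19$, with $500$ separate chains for each. Every $k\in\{1,\dots,n\}$ satisfies the condition in Eq.~(\ref{test}) for at least one strength. Let $S$ be the product of all the echoes, and let $\Pi$ project all the seeds on their initial state. For fixed $k$ the chains are in a product state, so
\begin{equation}
\|\Pi S\ket+\|\le n^{-25}\qquad(1\le k\le n).
\label{all}
\end{equation}

The gate consists of the following steps: \textbf{i)} apply $S$; \textbf{ii)} apply $1-2\Pi$; \textbf{iii)} apply $S^\dagger$, which is $S$ with every $\kappa$ reversed. The result is $1-2S^\dagger\Pi S$. For $k=0$ it multiplies the state by $-1$. For $k\ge1$ it leaves the state unchanged up to an error $2n^{-25}$. This is the action of $G_n$.

Steps i) and iii) have budget $O(L+\omega_0)=O(\ln n)$. They leave a phase $e^{-i\Theta K^2}$ with $\Theta=O(n^{-1}\ln n)$. Appendix~\ref{appB} eliminates this phase with budget $O(\ln n)$ and error $O(n^{-25})$. Appendix~\ref{appC} then uses Eq.~(\ref{small}) to eliminate the whole remaining error at cost $O(1)$.

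Step ii) is, up to single-qubit gates, the gate $G_{n'}$ on the $n'$ seed atoms. For $n$ above an absolute constant $n_0$, all the estimates above hold and $n'\le n^{4/5}$. We realize this smaller gate by the same scheme with new ancillas. The cost $c(n)$ of $G_n$ thus obeys
\begin{equation}
c(n)\le c(n')+C_1\ln n,\qquad \ln n'\le\tfrac45\ln n ,
\label{rec}
\end{equation}
with an absolute constant $C_1$. For $n\le n_0$ a standard circuit \cite{barenco} has bounded cost, by Eq.~(\ref{weak}) with $p=1$. Summing the geometric series gives $c(n)\le5C_1\ln n+O(1)$. Each level uses a number of ancillas proportional to its size, so the total is $O(n)$. This proves Eq.~(\ref{upper}).

\section{The decay error and its lower bounds}
\label{err}

\subsection*{A. Fidelity under spontaneous emission}

We now restore $V$. Let each Rydberg state decay at total rate $\Gamma$ according to the Lindblad equation. The density matrix satisfies $\rho\ge\ket{\tilde\psi}\bra{\tilde\psi}$, where the no-jump state $\tilde\psi$ evolves under $H-i\Gamma\hat N/2$. If $\psi$ is the state without decay, then
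\begin{equation}
\frac{d}{dt}\|\tilde\psi-\psi\|^2=\Gamma\,\mathrm{Re}\bra\psi\hat N\ket{\tilde\psi}-\Gamma\bra{\tilde\psi}\hat N\ket{\tilde\psi}.
\end{equation}
Put $I=\mathrm{Re}\int\bra\psi\hat N\ket{\tilde\psi}dt$ and $\tilde T=\int\bra{\tilde\psi}\hat N\ket{\tilde\psi}dt$. Integration and the Cauchy--Schwarz inequality give $\tilde T\le I\le(T_r\tilde T)^{1/2}$, and hence $I\le T_r$. At the final time $\mathrm{Re}\braket{\psi|\tilde\psi}=1-\Gamma I/2$. Therefore
\begin{equation}
\bra\psi\rho\ket\psi\ge1-\Gamma T_r\ge1-C\,\frac\Gamma V\ln n .
\end{equation}
This holds for every input and to all orders in $\Gamma$. Since $\varepsilon$ is arbitrary, the same bound is approached for the fidelity with the ideal output.

\subsection*{B. Lower bound for arbitrary geometry}

To prove Eq.~(\ref{lower}), we compare the input $\ket{1\cdots1}$ with a random input. Let $\psi(t)$ evolve from $\ket{1\cdots1,a}$, with Rydberg populations $p_i(t)$. Let $\bar p_i(t)$ be the populations when the data start maximally mixed. Both $\int\sum_ip_i\,dt$ and $\int\sum_i\bar p_i\,dt$ are at most $T_r$.

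Fix a data atom $j$. Start it in $(\ket0\pm\ket1)/\sqrt2$, with the other data atoms maximally mixed. Denote its reduced state by $\rho_\pm(t)$ and the populations by $p_i^\pm(t)$, so that $p_i^++p_i^-=2\bar p_i$. Define
\begin{equation}
\Sigma(t)=\rho_+(t)-\rho_-(t),\qquad\Sigma(0)=\sigma_j^x,\qquad\|\Sigma(t)\|\le1 .
\end{equation}
For an operator $O$ on atom $j$ with $\|O\|\le1$ and $i\ne j$, the Cauchy--Schwarz inequality gives $|\langle\hat n_iO\hat n_j\rangle_\pm|\le(p_i^\pm p_j^\pm)^{1/2}$. Hence $\dot\rho_\pm+i[h_j,\rho_\pm]$ has trace norm at most $2\sum_i|V_{ij}|(p_i^\pm p_j^\pm)^{1/2}$. It is Hermitian and traceless, so its operator norm is at most half of this. Adding the two signs, we find
\begin{equation}
\big\|\dot\Sigma+i[h_j,\Sigma]\big\|\le2\sum_i|V_{ij}|\sqrt{\bar p_i\bar p_j}.
\end{equation}
Moreover,
\begin{equation}
\|[\hat n_j,\Sigma]\|=\|\hat n_j\Sigma(1-\hat n_j)\|\le\sqrt{p_j^+}+\sqrt{p_j^-}\le2\sqrt{\bar p_j}.
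\end{equation}
The vector $\phi=\Sigma\psi$ satisfies $\dot\phi+iH\phi=\big(\dot\Sigma+i[h_j,\Sigma]+i\sum_iV_{ij}[\hat n_j,\Sigma]\hat n_i\big)\psi$. At the final time $t_f$ it follows that
\begin{equation}
\|\phi(t_f)-U\phi(0)\|\le2\int\sum_i|V_{ij}|\sqrt{\bar p_j}\left(\sqrt{\bar p_i}+\sqrt{p_i}\right)dt .
\label{duh}
\end{equation}

The gate forces the left side to be large. Write $\ket{e_j}=e^{i\chi}\sigma_j^x\ket{1\cdots1,a}$. Then $U\phi(0)$ is within $\varepsilon$ of $\ket{e_j}$. On the random input, the ideal gate reverses the sign of $\sigma_j^x$ only with probability $2^{1-n}$. Each $\rho_\pm(t_f)$ is within $\varepsilon$ of its ideal value in operator norm, so $\Sigma(t_f)$ is within $2\varepsilon$ of $(1-2^{2-n})\sigma_j^x$. Also $\psi(t_f)$ is within $\varepsilon$ of $-e^{i\chi}\ket{1\cdots1,a}$. Thus $\phi(t_f)$ is within $3\varepsilon$ of $-(1-2^{2-n})\ket{e_j}$, and the left side of Eq.~(\ref{duh}) is at least $2-2^{2-n}-4\varepsilon$.

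Finally we sum over the data atoms and use $\sum_{ij}|V_{ij}|x_iy_j\le\Lambda\|x\|\|y\|$, followed by the Cauchy--Schwarz inequality in time. This gives $n(2-2^{2-n}-4\varepsilon)\le4\Lambda T_r$, which is Eq.~(\ref{lower}).

Consider a van der Waals array with minimum spacing $d_0$, so that $|V_{ij}|\le V(d_0/r_{ij})^6$. By comparing volumes, at most $(2x+1)^3-1$ other atoms lie within a distance $xd_0$ of a given atom. Bounding $\Lambda$ by the largest row sum gives
\begin{equation}
\Lambda\le V\int_1^\infty\frac{6\left[(2x+1)^3-1\right]}{x^7}\,dx<42V,\qquad
\Gamma T_r\ge\left(1-2^{1-n}-2\varepsilon\right)\frac{n\Gamma}{84V}.
\end{equation}
This order is attained on a line of alternating data and ancilla atoms. There $O(n)$ nearest-neighbor gates compute the running AND of the data, apply the phase and uncompute it. The best decay error over all such arrays and pulses is therefore of order exactly $n\Gamma/V$.

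The two regimes are connected by a line of atoms with $V_{ij}=V$ for $|i-j|\le M$ and no interaction beyond, where $2\le M\le n$. Here $\Lambda\le2MV$. If $M$ exceeds a constant, a window of $M$ atoms holds a number of data atoms proportional to $M$ together with their ancillas. The running AND is then passed through each window by one gate of Sec.~\ref{multi}. For smaller $M$ we use the nearest-neighbor circuit. For $\varepsilon\le1/8$ the least exposure thus satisfies
\begin{equation}
\frac{n}{16MV}\le T_r\le O\!\left(\frac{n\ln M}{MV}\right).
\end{equation}

\subsection*{C. Optimality of the budget}

For equal interactions and $O(n)$ atoms, Eqs.~(\ref{upper}) and (\ref{lower}) differ by a factor of order $\ln n$. We do not close this gap for the exposure. It does close for the budget, at any fixed $0<\varepsilon<1/2$.

For the upper bound, omit the correction of Appendix~\ref{appC}. A level of size $n_i$ then adds an error $O(n_i^{-25})$. The sum is below $\varepsilon$ if the recursion stops below a size that depends only on $\varepsilon$. The last gate is built from controlled $Z$ gates, each of which is one slice. The whole sequence then consists of slices and single-qubit gates, and $V\mathcal B\le C\ln n+C_\varepsilon$ with $C_\varepsilon$ independent of $n$.

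The converse is an argument of Lieb--Robinson type \cite{lashkari}. Let $d_j(O)$ be the norm distance from $O$ to the operators acting trivially on qubit $j$. Single-qubit gates do not change it, and $\|[P_iP_j,O]\|\le d_i+d_j$. The terms of a slice commute, and those not containing $j$ leave $d_j$ unchanged. A slice therefore raises $d_j$ of an addressed atom by at most $V\tau\sum_i(d_i+d_j)$, with $i$ running over the other addressed atoms. Over the whole sequence, $\sum_jd_j$ grows by at most a factor $e^{2V\mathcal B}$.

For $O=\sigma_1^x$ this sum is $1$. Prepare qubit $1$ in $(\ket0+\ket1)/\sqrt2$ and the other data qubits in $\ket1$. The expectation of $U^\dagger\sigma_1^xU$ is at most $-1+2\varepsilon$, and it becomes at least $1-2\varepsilon$ when any data qubit $j\ge2$ is flipped. Hence $d_j(U^\dagger\sigma_1^xU)\ge1-2\varepsilon$ for these $j$, and
\begin{equation}
V\mathcal B\ge\tfrac12\ln\left[(n-1)(1-2\varepsilon)\right].
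\end{equation}

\section{CONCLUSIONS}
\label{concl}

We have shown that equally interacting three-level Rydberg atoms admit an $n$-qubit Toffoli gate with arbitrarily small coherent error and decay error $O(\Gamma V^{-1}\ln n)$. We have also proved a lower bound for every geometry, by which the optimal decay error of van der Waals arrays is linear in $n$.

The logarithmic scheme describes what the ideal model allows and is not a proposal for present devices. It assumes exactly equal interactions, individual addressing, stable ground states and no limit on the Rabi frequency. Its constants are very large, and it gives no advantage for a few qubits. Reducing these constants, and deciding whether the exposure can be bounded independently of $n$, remain open problems.

\appendix

\section{Overlap of the seed after the echo}
\label{appA}

We prove Eq.~(\ref{test}). Put $\omega=\kappa k$ and $f(z)=\sin2z$. The operator $W_j$ is diagonal on register $j-1$ and rotates each atom of register $j$ to $\langle\sigma^z\rangle=f(z_{j-1})$. In the state $W\ket+$ the variables $z_j$ therefore form a Markov chain. The first, $z_0$, is the mean of $m_0$ fair signs. Given $z_{j-1}$, the variable $z_j$ is the mean of $m_j$ independent signs with expectation $f(z_{j-1})$.

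Write $\|\cdot\|_2$ for the root mean square. We have $\|z_j-f(z_{j-1})\|_2\le m_j^{-1/2}=2^{-L-j}/b$, and $f$ has Lipschitz constant $2$. Let $F$ be the result of applying $f$ to $z_J$ a total of $L-J$ times. Then
\begin{equation}
\|z_j\|_2\le\frac43\,\frac{2^{j-L}}b,\qquad\|z_L-F\|_2\le\sum_{j>J}\frac{4^{-j}}b\le\frac{2^{-L}}b .
\label{rms}
\end{equation}
Replacing $z_L$ by $F$ in Eq.~(\ref{echo}) changes the output by at most $\omega2^{-L}/b$. Since $F$ commutes with $W_j$ for $j>J$, the operator $W^\dagger e^{-i\omega F}W$ acts on the seed alone. After the replacement, the projected norm is thus $|\mathbb Ee^{-i\omega F}|$. Using Eq.~(\ref{rms}) once more,
\begin{equation}
\|\Pi_0E_\kappa\ket+\|\le\left|\mathbb Ee^{-i\omega z_L}\right|+2\omega2^{-L}/b .
\label{char}
\end{equation}

Next we pass to a chain with independent noise. Generate each sign of register $j\ge1$ as $\mathrm{sgn}[f(z_{j-1})-t]$, with independent $t$ uniform on $[-1,1]$. Let $\eta_j$ be the mean of the corresponding fair signs $\mathrm{sgn}(-t)$. The $\eta_j$ are independent of each other and of $z_0$. The two signs of an atom differ with probability $|f(z_{j-1})|/2$. Hence $z_j-f(z_{j-1})-\eta_j$ has conditional mean zero and conditional variance at most $4|z_{j-1}|/m_j$. By Eq.~(\ref{rms}),
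\begin{equation}
2^{L-j}\,\mathbb E\left|z_j-f(z_{j-1})-\eta_j\right|\le\sqrt3\;2^{-L/2-3j/2}\,b^{-3/2}.
\end{equation}
The mean central limit theorem \cite{goldstein} states that the distribution function of a normalized sum of $m$ fair signs is within $m^{-1/2}$ of the standard normal one in $L^1$. So there is a standard normal variable $\xi$, independent of the $\eta_j$, with $\mathbb E|z_0-\xi/\sqrt{m_0}|\le1/m_0$. Define
\begin{equation}
\zeta_0=2^{-L}\xi/b,\qquad\zeta_j=f(\zeta_{j-1})+\eta_j .
\end{equation}
The Lipschitz bound and $16^Lb^2>n/16$ give
\begin{equation}
\mathbb E|z_L-\zeta_L|\le2^{-L}b^{-2}+2^{-L/2}b^{-3/2}=O(n^{-1/8}).
\label{coup}
\end{equation}

By Hoeffding's inequality, all $|\eta_j|\le R/\sqrt{m_j}$ except with probability $2Le^{-R^2/2}$. Fix such values, and let $\xi$ be complex with $|\mathrm{Re}\,\xi|,|\mathrm{Im}\,\xi|\le R$. With $\varrho=R/b\le1/4$ we claim that $2^{L-j}|\zeta_j|\le2\varrho$. If this holds for all indices below $j$, then $\sum_{i<j}|2\zeta_i|^2\le16\varrho^2/3\le1/3$. The inequalities $|\sin t|\le|t|e^{|t|^2/6}$ and $2^{L-i}|\eta_i|\le4^{-i}\varrho$ then give
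\begin{equation}
2^{L-j}|\zeta_j|\le\left(\sqrt2+\tfrac13\right)\varrho\,e^{1/18}<2\varrho ,
\end{equation}
which proves the claim. Consequently,
\begin{equation}
\Big|b\,\frac{d\zeta_L}{d\xi}-1\Big|=\Big|\prod_{i<L}\cos2\zeta_i-1\Big|\le\prod_{i<L}\cosh|2\zeta_i|-1\le e^{1/6}-1<\frac12 .
\end{equation}
For real $\xi$ the value $\zeta_L$ is real. At $\xi=x-iy$ with $|x|\le R$ and $0\le y\le R$ we therefore have $\mathrm{Im}\,\zeta_L\le-y/2b$. Since $\omega\ge2bR$,
\begin{equation}
\left|e^{-i\omega\zeta_L-\xi^2/2}\right|\le e^{-Ry+y^2/2-x^2/2}\le e^{-Ry/2-x^2/2}.
\end{equation}
Shift the Gaussian integral over $[-R,R]$ to the line $y=R$. The shifted segment, the two vertical sides and the real tails each contribute $O(e^{-R^2/2})=O(n^{-1/2})$. Together with Eqs.~(\ref{char}) and (\ref{coup}), this yields
\begin{equation}
\|\Pi_0E_\kappa\ket+\|=O\!\left(n^{-1/2}\ln n+\omega n^{-1/8}\right).
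\end{equation}
For $\omega\le\omega_0n^{1/20}$ the right side is $O(n^{-3/40}\ln n)$, which is below $n^{-1/20}$ for large $n$.

\section{Elimination of the quadratic phase}
\label{appB}

We need $e^{+i\Theta K^2}$, whose sign is opposite to the one the repulsive interaction produces. We obtain it from a new register of $n$ atoms in $\ket0$, each of which gains a phase quadratic in $\varphi=k/n\in[0,1]$. Choose
\begin{equation}
s=\left\lceil\max(2n\Theta,\,51\ln n)\right\rceil=O(\ln n),\qquad\lambda=n\Theta+s/2\le s .
\end{equation}

Let $w(\varphi)=\sqrt{s/\pi}\int_{-2}^2e^{-s(\varphi-x)^2}dx$. Then $\sum_{l}w(\varphi+2\pi l)\le1$ for real $\varphi$, and $w\ge1-e^{-s}$ on $[0,1]$. The $2\pi$-periodization of $w(\varphi)e^{i\lambda\varphi^2}$ is therefore bounded by $1$, and it is within $2e^{-s}$ of $e^{i\lambda\varphi^2}$ on $[0,1]$. Its Fourier coefficients are $c_l=\frac1{2\pi}\int_{\mathbb R}w\,e^{i\lambda\varphi^2-il\varphi}d\varphi$. Shifting the contour by $-i\,\mathrm{sgn}(l)$ and using $|w(\varphi\pm i)|\le e^sw(\varphi)$ gives
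\begin{equation}
|c_l|\le\frac{e^{s-|l|}}{2\pi}\int_{\mathbb R}w(\varphi)e^{2\lambda\varphi}d\varphi\le\frac2\pi\,e^{s-|l|+4\lambda+\lambda^2/s}\le e^{6s-|l|}.
\end{equation}
The terms with $|l|>7s$ sum to at most $2e^{-s}$. Drop them and divide by $1+2e^{-s}$. We obtain a trigonometric polynomial $\mathcal P$ of degree $7s$ with $|\mathcal P|\le1$ everywhere and $|\mathcal P-e^{i\lambda\varphi^2}|\le6e^{-s}$ on $[0,1]$.

We now use generalized quantum signal processing \cite{motlagh}. It states that any complex polynomial in $e^{i\varphi}$ of degree at most $d$ and modulus at most $1$ is the $\bra0\cdot\ket0$ element of a product of $d$ factors $\mathrm{diag}(e^{i\varphi},1)$, interleaved with single-qubit unitaries that do not depend on $\varphi$. Applied to $e^{7is\varphi}\mathcal P$, it shows that $14s$ factors $e^{i\varphi\sigma^z/2}$ produce the amplitude $\mathcal P(\varphi)$.

Equation~(\ref{KB}) with $\gamma=-1/2n$ and $u=1/14$ applies one such factor to all $n$ atoms at once. It has budget $43$ and adds the phase $e^{-iK^2/28n}$. The whole sequence thus has budget $602s$ and adds $e^{-isK^2/2n}$. The total unwanted phase is now $e^{-i\lambda K^2/n}$. On the other hand, the register returns to $\ket{0\cdots0}$ with amplitude $\mathcal P(\varphi)^n$, which is within $6ne^{-s}$ of $e^{i\lambda k^2/n}$. The two phases cancel, and the error in the state is at most $(12ne^{-s})^{1/2}=O(n^{-25})$.

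\section{Elimination of the residual error}
\label{appC}

Let $\ket a$ now denote the initial state of all chains and of the register of Appendix~\ref{appB}. After the three steps and the phase correction, a data basis state $\ket x$ with $k$ zeros has evolved, up to a common phase, as
\begin{equation}
\ket x\ket a\to\left(G_n\ket x\right)\ket{a_k},\qquad\|a_k-a\|=O(n^{-25}).
\end{equation}
The known vector $a_k$ depends on $x$ only through $k$. If $a_k$ is not parallel to $a$, an $SU(2)$ rotation in their plane maps $a_k$ to $a$, and its eigenphases are $O(n^{-25})$. If it is parallel, a single phase of this size is enough. The full correction is therefore a product of at most $2(n+1)$ operations $e^{i\alpha Q}$. In each of them $|\alpha|=O(n^{-25})$, and $Q$ projects the data on $K=k$ and the ancillas on one unit vector $v$ in the span of $a$ and $a_k$.

It remains to bound the circuit size of $1-2Q$. Order the ancillas chain by chain and register by register, and fix $k$. The kicks and the operations of Appendix~\ref{appB} are then products of single-atom gates. A cut between two registers is crossed by at most four operators $W_j^{\pm1}$. Each has operator Schmidt rank at most $n+1$, since $z_{j-1}$ has at most that many eigenvalues. The only other operator crossing the cut is $1-2\Pi$, of operator Schmidt rank at most $2$. Moving the cut into a register multiplies the rank by at most $n+1$, because part of a symmetric register is itself symmetric. Hence $v$ has Schmidt rank at most $D=2(n+1)^5+1$ across every cut.

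A state of $O(n)$ qubits with this property is prepared exactly by $O(n)$ unitaries, each acting on $\lceil\log_2D\rceil+1$ qubits \cite{vidal,schoen}. Any unitary on $l$ qubits is a product of $O(4^l)$ CNOT and single-qubit gates \cite{shende}. So $v$ has a preparation circuit of $O(nD^2)=O(n^{11})$ gates. To apply $1-2Q$, invert this circuit and compute $K$. Flip the sign if $K=k$ and all qubits of the circuit are in $\ket0$, and then undo the first two operations. This takes $\ell=O(n^{11})$ gates and $O(n)$ reusable work qubits. By Eq.~(\ref{small}), the total cost of the correction is
\begin{equation}
O\!\left(n\cdot n^{11}\cdot n^{-25/2}\right)=O(n^{-1/2}).
\end{equation}

\end{document}
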